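\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{A short construction of quasi-periodic solutions of NLS\\ with Liouvillean frequency}
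\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of the theorem of Xu, You and Zhou on smooth quasi-periodic
solutions of the forced nonlinear Schr\"odinger equation with weak Liouvillean frequency.
Each step of the iteration consists of two contraction mappings and a change of phase,
and all homological equations have constant coefficients.

\medskip
\noindent{\bf R\'esum\'e:}
Nous donnons une preuve courte du th\'eor\`eme de Xu, You et Zhou sur l'\'equation de
Schr\"odinger non lin\'eaire soumise \`a un for\c{c}age faiblement liouvillien. Elle
n'utilise que des \'equations homologiques \`a coefficients constants.

\section{Introduction}

KAM theory for Hamiltonian PDEs goes back to Kuksin \cite{Ku} and Wayne \cite{Wa}. In its
classical form it needs a Diophantine, or at least a Brjuno, condition on the frequency.
Xu, You and Zhou \cite{XYZ} showed that a forced Schr\"odinger equation has quasi-periodic
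solutions beyond the Brjuno condition. This paper gives a short and self-contained proof
of their theorem.

Let $\nu=2+d$ and $\bar\omega=(\bar\omega_1,\bar\omega_2)\in\R^2\times\R^d$, where
$\bar\omega_1=(\alpha,1)$ and $\alpha$ is irrational with convergents $p_m/q_m$. Following
\cite{XYZ}, we call $\bar\omega$ \emph{weak Liouvillean}, and write $\bar\omega\in WL$, if for
some $\gamma_0>0$ and $\tau>d+6$,
\begin{equation}\label{WL}
\begin{gathered}
\beta(\alpha):=\limsup_{m\to\infty}\frac{\ln\ln q_{m+1}}{\ln q_m}<\infty,\\
|\la k,\bar\omega_1\ra+\la l,\bar\omega_2\ra|\ge\frac{\gamma_0}{(|k|+|l|)^\tau}
\qquad(k\in\Z^2,\ l\in\Z^d\setminus\{0\}).
\end{gathered}
\end{equation}
For $\xi\in\cO=(\frac12,\frac32)$ and $\omega=\xi\bar\omega$, consider the Hamiltonian equation
\begin{equation}\label{NLS}
iu_t-u_{xx}+v(x)u+\epsilon f(\omega t,x,u,\bar u;\xi)=0,\qquad u(t,0)=u(t,\pi)=0 .
\end{equation}
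Here $v$ is real valued, and $f=\partial_{\bar u}F$ for a real valued $F$. As usual, we say that
$f(\Theta,x,u,\bar u;\xi)$ is real analytic, and Lipschitz in $\xi$, if on a fixed complex
neighbourhood of $\T^\nu\times[0,\pi]\times\{(0,0)\}$ it is holomorphic in $(\Theta,x,u,\bar u)$,
bounded, and uniformly Lipschitz in $\xi$.

\begin{Theorem}[{\cite[Theorem 1]{XYZ}}]\label{main}
Suppose that $\bar\omega\in WL$, that $v$ is real analytic with $\int_0^\pi|v|\,dx<1$, and that
$f$ is real analytic and Lipschitz in $\xi$. Given $\gamma>0$, there is $\epsilon_0>0$ with the
following property. If $|\epsilon|<\epsilon_0$, then for all $\xi$ in a set
$\cO_\gamma\subset\cO$ with $\meas(\cO\setminus\cO_\gamma)\le\gamma$, equation \eqref{NLS} has a
solution $u(t,x)=U(\xi\bar\omega t,x)$ with $U\in C^\infty(\T^\nu\times[0,\pi])$.
\end{Theorem}

We have made explicit two points which the statement in \cite{XYZ} leaves to its proof, and
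neither can be removed. The first is the Hamiltonian structure, used in
\cite[Section 4.2]{XYZ}. The appendix shows that the theorem is false without it. The second is
that $\cO_\gamma$ depends on $\epsilon$. Indeed, take $v=0$ and $f=u+g(\Theta)\sin x$, where no
Fourier coefficient of $g$ vanishes. A solution with $\epsilon\neq0$ requires
$1+\epsilon\ne\xi\la n,\bar\omega\ra$ for all $n\in\Z^\nu$, and for fixed $\xi$ this fails on a
dense set of $\epsilon$.

The proof gives somewhat more than the statement. It uses only the consequence \eqref{A} of
\eqref{WL}, which does not refer to any splitting of $\bar\omega$. The excluded measure is bounded
by a power of $|\epsilon|$. We also recover the normal form around the solution
(Remark \ref{NF}).

Let us compare with earlier work. KAM schemes for Liouvillean frequencies were developed for
linear systems by Avila--Fayad--Krikorian \cite{AFK} and Hou--You \cite{HY}, and for nonlinear
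ODEs by Wang--You--Zhou \cite{WYZ} and Krikorian--Wang--You--Zhou \cite{KWYZ}. Later results
with weak Liouvillean frequencies include \cite{CSS,HWZ}. Argentieri--Fayad \cite{AF} gave a
simple scheme of a different kind for linear one-frequency cocycles. The proof in \cite{XYZ} is
close to \cite{KWYZ} and rests on three devices:
\begin{enumerate}
\item a sequence of scales selected by the CD-bridges of \cite{AFK};
\item a normal form depending on the angles, which leads to homological equations with variable
coefficients, solved approximately by diagonal dominance;
\item an inner KAM iteration, of unbounded length, inside each step of the outer one.
\end{enumerate}
We use none of the three. The angle dependence of the normal form is removed at every step by a
large change of phase, which is never undone, so the homological equations are solved by
division. A single truncation order serves for a whole step, and two contraction mappings replace
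the inner iteration. The arithmetic reduces to a distinction of two cases (Lemma \ref{scales}).

Several ingredients are borrowed. Removing all non-resonant terms of a linear system at once is
the idea of \cite[Lemma 3.1]{HY}, and Lemma \ref{lin} is a version of that lemma. The control of a
large real phase on a thin complex strip is taken from \cite[Lemma 4.1]{KWYZ} and
\cite[Section 5.1]{XYZ}. Allowing conjugacies far from the identity on shrinking strips goes back
to Eliasson \cite{E}. The use of the length of $\omega$ as the only parameter is as in
\cite{BB,XYZ}. Our contribution is the way these are combined. No result of these papers is used
without proof.

\section{Preliminaries}

\subsection{Continued fractions}
We need only the classical inequalities
\begin{equation}\label{cf}
|q_m\alpha-p_m|<\frac1{q_{m+1}},\qquad
|q\alpha-p|\ge\frac1{2q_{m+1}}\quad(p,q\in\Z,\ 0<|q|<q_{m+1}).
\end{equation}

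\subsection{Good scales}
For $n\in\Z^\nu$ put $|n|=\sum|n_i|$, and let
$\Psi(N)=\max_{0<|n|\le N}|\la n,\bar\omega\ra|^{-1}$.

\begin{Lemma}\label{scales}
If $\bar\omega\in WL$, there is $c\ge1$ such that
\begin{equation}\label{A}
\text{for every large $M$, some $N\in[M,M^c]$ satisfies }\ \Psi(N)\le\exp(N^{1/4}).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $b>\max(\beta(\alpha),1)$ and put $c=5b$. Let $q_m\le M<q_{m+1}$. For large $M$ we have
$q_{m+1}\le\exp(M^b)$. Take $N=M$ if $q_{m+1}\le M^c$, and $N=M^c$ otherwise. In both cases
\[
N<q_{m+1}\le\max\big(N^c,\exp(N^{1/5})\big).
\]
By \eqref{WL} and \eqref{cf}, $\Psi(N)\le\gamma_0^{-1}N^\tau+2q_{m+1}\le\exp(N^{1/4})$.
\end{proof}

\section{An Infinite Dimensional KAM Theorem}

We write $\partial=\la\bar\omega,\partial_\Theta\ra$ and use the parameter
$\lambda=1/\xi\in J=(\frac23,2)$.

\medskip\noindent\emph{Phase space.}
Fix weights $w_j=w_{-j}\ge1$. Let $E$ be the Hilbert space of complex sequences
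$z=(z_j)_{j\in\Z\setminus\{0\}}$ with $|z|^2=\sum w_j^2|z_j|^2<\infty$, and let
$E_1=\{z:(j^2z_j)\in E\}$. A vector is \emph{real} if $z_{-j}=\overline{z_j}$. An operator is
\emph{real} if it preserves real vectors, that is, if $Y_{-j,-k}=\overline{Y_{jk}}$. A function
with vector or operator values is \emph{real} if its values at real arguments are real in this
sense.

Let $\sigma(z,z')=\sum\sgn(j)z_jz'_{-j}$, and let $\g$ be the Lie algebra of bounded operators on
$E$ with $\sigma(Yz,z')+\sigma(z,Yz')=0$. In coordinates this reads
$Y_{-k,-j}=-\sgn(jk)Y_{jk}$. The algebra $\g$ is invariant under conjugation by $e^Y$, $Y\in\g$.
Its real diagonal elements are the bounded operators
\begin{equation}\label{diag}
i\diag(B_j),\qquad B_j=-B_{-j}\in\R .
\end{equation}
A holomorphic vector field $P(\Theta,z;\lambda)$ is \emph{Hamiltonian} if it is real and its
derivative $DP$ with respect to $z$ takes values in $\g$.

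\medskip\noindent\emph{Norms.}
Let $D_r=\{\Theta\in\C^\nu/2\pi\Z^\nu:\max|\mathrm{Im}\,\Theta_i|<r\}$, where $0<r\le1$. For a
vector or operator valued function $R(\Theta;\lambda)$, holomorphic on $D_r$, put
\[
\|R\|_r=\sup|R(\Theta;\lambda)|+\sup_{\lambda\ne\lambda'}
\frac{|R(\Theta;\lambda)-R(\Theta;\lambda')|}{|\lambda-\lambda'|}.
\]
The suprema are over $D_r$ and the current parameter set, and also over $|z|<1$ if $R$ depends
on $z$. We drop $r$ if $R$ depends only on $\lambda$. The norm is complete and submultiplicative.
Let $\cT_N$ be the truncation to the Fourier modes $|n|\le N$. Since
$\|\hat R(n)\|\le e^{-|n|r}\|R\|_r$, for $N\geq1$ we have
\begin{equation}\label{trunc}
\|\cT_NR\|_r\le CN^\nu\|R\|_r,\qquad
\|(I-\cT_N)R\|_{r/2}\le Cr^{-\nu}e^{-Nr/4}\|R\|_r .
\end{equation}
We abbreviate $P(\Theta,h;\lambda)$ to $P(h)$. Cauchy's estimates in $z$ give
\begin{equation}\label{cauchy}
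\|P(h)\|_r+\|DP(h)\|_r+\|D^2P(h)\|_r\le C\|P\|_r\qquad\text{if }\|h\|_r\le\tfrac12 .
\end{equation}

\medskip\noindent\emph{Normal frequencies.}
Let $\Omega=\diag(\Omega_j(\lambda))$ with $\Omega_j=-\Omega_{-j}\in\R$, and set $\Omega_0=0$. For
integers $j\ne k$, one of which may be zero, write $\Omega_{jk}=\Omega_j-\Omega_k$ and
$\Delta_{jk}=j|j|-k|k|$. Note that
\begin{equation}\label{Delta}
|\Delta_{jk}|\ge|j|+|k| .
\end{equation}
We call $\Omega$ \emph{$\kappa$-regular} if, for all $j\ne k$ and $\lambda\ne\lambda'$, the ratios
\[
\frac{\Omega_{jk}(\lambda)}{\Delta_{jk}}\qquad\text{and}\qquad
\frac{\Omega_{jk}(\lambda)-\Omega_{jk}(\lambda')}{\Delta_{jk}\,(\lambda-\lambda')}
\]
lie in $[\kappa^{-1},\kappa]$. Then $E_1$ is the domain of $\Omega$, and any $\Omega'$ of the same
form with $\|\Omega'-\Omega\|\le1/(4\kappa)$ is $2\kappa$-regular.

\begin{Theorem}\label{kam}
Let $\bar\omega\in\R^\nu$ satisfy \eqref{A} and put $a=20c(3\nu+7)$. Let $\Omega$ be
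$\kappa$-regular on $J$, and let $P$ be Hamiltonian with $\|P\|_{r_*}\le\eta$. If $\eta>0$ is small
enough in terms of $\bar\omega,c,\kappa,r_*$, then for all $\lambda\in J$ outside a set of measure
at most $2\eta^{1/a}$ there is a real $z\in C^\infty(\T^\nu,E)$, with $|z|\le2\eta^{1/2}$, which
satisfies, coordinate by coordinate,
\begin{equation}\label{eq}
\cF(z):=\partial z-i\Omega z-P(\Theta,z;\lambda)=0 .
\end{equation}
\end{Theorem}

\subsection{Main ideas of the proof}
Suppose that $P$ is analytic on a strip of width $r$ and is smaller than a high power of $r$.
Choose a good scale $N$ between $r^{-4}$ and $r^{-4c}$. For most $\lambda$, the divisors
$\la n,\bar\omega\ra-\Omega_{jk}$ with $|n|\le N$ and $j\neq k$ are bounded below by a power of $N$.
One contraction then solves the equation on the modes $|n|\le N$, and a second one diagonalizes
its linearization on these modes. The error consists of high modes, so its size is about
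$e^{-Nr}\le\exp(-N^{3/4})$.

It remains to make the diagonal constant. This is the only place where we divide by
$\la n,\bar\omega\ra$. The resulting phase may be as large as $\exp(N^{1/4})$, but it is real, so its
exponential is bounded on a strip of width $r_+=\exp(-N^{1/4})$. The error is smaller than every
power of $r_+$. Hence the step can be repeated, and the limit is $C^\infty$.

\subsection{The induction step}
By a \emph{test function} we mean a $C^1$ map $z:\T^\nu\to E_1$ with $|z|<1$ in the norm of $E$.

\begin{Proposition}\label{step}
Assume \eqref{A}, let $s$ be large in terms of $\bar\omega,c,\kappa$, and put $r=e^{-s}$. On a
measurable set $\Lambda\subset J$, let $\Omega$ be $2\kappa$-regular and let $P$ be Hamiltonian with
$\|P\|_r\le\eta\le e^{-as}$. Then there are $s_+\ge e^s$ and a measurable $\Lambda_+\subset\Lambda$
with $\meas(\Lambda\setminus\Lambda_+)\le e^{-s}$ for which the following holds, with
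$r_+=e^{-s_+}$.

On $\Lambda_+$ there are a real vector function $h$, a real operator function $T$, normal
frequencies $\Omega_+$ and a Hamiltonian vector field $P_+$ with
\[
\|h\|_r\le\eta^{1/2},\qquad\|\Omega_+-\Omega\|\le\eta^{1/2},\qquad
\|T\|_{r_+}\le\tfrac14,\qquad\|P_+\|_{r_+}\le e^{-s_+^2}.
\]
If $z$ is a test function, then so is $h+Tz$, and
\begin{equation}\label{conj}
\cF(h+Tz)=T\cF_+(z),\qquad\text{where }\ \cF_+(z)=\partial z-i\Omega_+z-P_+(z).
\end{equation}
\end{Proposition}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{kam}}
Put $\eta_0=\eta$, $s_0=a^{-1}\ln\eta^{-1}$ and $\Lambda_0=J$. For small $\eta$ we have
$e^{-s_0}\le r_*$, so Proposition \ref{step} applies. We apply it repeatedly and denote the data of
the $m$-th step by $s_m,r_m,\Lambda_m,\cF_m,P_m,h_m,T_m$. For $m\ge1$ we take
$\eta_m=e^{-s_m^2}\le e^{-as_m}$. Since $s_{m+1}\ge e^{s_m}$,
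\[
\sum_m\eta_m^{1/2}\le2\eta^{1/2}\le\frac1{4\kappa},\qquad\sum_me^{-s_m}\le2\eta^{1/a}.
\]
By the first inequality the frequencies stay $2\kappa$-regular, so the induction never stops. The
second bounds the measure of $J\setminus\bigcap\Lambda_m$.

Fix $\lambda\in\bigcap\Lambda_m$. Let $T^{(m)}=T_0\cdots T_{m-1}$, with $T^{(0)}=I$, and let
$z^{(m)}=\sum_{p<m}T^{(p)}h_p$. Iterating \eqref{conj} gives
\begin{equation}\label{iter}
\cF(z^{(m)}+T^{(m)}z)=T^{(m)}\cF_m(z).
\end{equation}
Taking $z=0$, we get $|\cF(z^{(m)})|\le\eta_m\to0$. Moreover
$\|T^{(m)}h_m\|_{r_m}\le\eta_m^{1/2}$, so by Cauchy's estimates the $C^q(\T^\nu,E)$ norm of
$T^{(m)}h_m$ is at most $C_q\exp(qs_m-s_m^2/2)$ for $m\ge1$. This is summable for every $q$. Hence
$z^{(m)}$ converges in $C^\infty(\T^\nu,E)$ to a real function bounded by $2\eta^{1/2}$. Passing to
the limit in each coordinate gives \eqref{eq}.\qed

\subsection{Proof of Theorem \ref{main}}
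\emph{The frequencies.} Let $A=-\partial_x^2+v$ with Dirichlet conditions. For $u\in H_0^1(0,\pi)$
we have $\sup|u|^2\le\frac\pi4\int|u'|^2$, and so $\la Au,u\ra\ge(1-\frac\pi4)\int|u'|^2$. The
eigenvalues $\mu_1<\mu_2<\cdots$ of $A$ are therefore positive. They are simple, and
$|\mu_j-j^2|\le\sup|v|$ by the min-max principle. Put $\mu_0=0$ and $\mu_{-j}=-\mu_j$. The ratios
$(\mu_j-\mu_k)/\Delta_{jk}$ are positive, and by \eqref{Delta} they tend to $1$ as
$|j|+|k|\to\infty$. Thus $\Omega_j=\lambda\mu_j$ is $\kappa$-regular for some $\kappa$.

\emph{The perturbation.} Let $\phi_j$ be real orthonormal eigenfunctions of $A$, and take
$w_j=|j|$. The map
\[
z\mapsto\Big(\sum_{j>0}z_j\phi_j,\ \sum_{j>0}z_{-j}\phi_j\Big)
\]
identifies $E$ with $(H_0^1)^2$, up to an equivalent norm. Real vectors become pairs $(u,\bar u)$,
the operator $\Omega$ becomes $\lambda\diag(A,-A)$, and $\sigma$ becomes
$\int_0^\pi(u_1\tilde u_2-u_2\tilde u_1)\,dx$. For $\bu=(U,\bar U)$, equation \eqref{NLS} follows
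from
\begin{equation}\label{sys}
\partial\bu=i\Omega\bu+\epsilon X(\bu),\qquad X=i\lambda(F_{\bar u},-F_u).
\end{equation}
At real arguments $F_u=\overline{F_{\bar u}}$, so $F_u$ has the same regularity as $f$, and $X$ is
real. Since $H^1(0,\pi)$ is a Banach algebra, $X$ is a bounded holomorphic map from a small ball
of $(H^1)^2$ to $(H^1)^2$. It is holomorphic in $\Theta$ on a strip and Lipschitz in $\lambda$. Also
$\sigma(DX\,\cdot,\cdot)$ is $i\lambda$ times the integral of the Hessian of $F$, so it is a symmetric
form.

The function $X(\bu)$ need not vanish at $x=0,\pi$, but $X(\bu)-X(0)$ does when $\bu\in E$. We
therefore define $\bu_0(\Theta;\lambda)\in(H^2\cap H_0^1)^2$ by $i\Omega\bu_0=-X(0)$, and substitute
$\bu=\epsilon\bu_0+\rho z$ with a small fixed $\rho>0$. Then \eqref{sys} becomes \eqref{eq} with
\[
P(z)=\frac\epsilon\rho\Big(X(\epsilon\bu_0+\rho z)-X(0)-\partial\bu_0\Big)\in E .
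\]
This vector field is real, and $DP=\epsilon DX\in\g$. For a fixed $r_*>0$ and small $\epsilon$ it
satisfies $\|P\|_{r_*}\le C|\epsilon|$.

\emph{Conclusion.} By Lemma \ref{scales} and Theorem \ref{kam}, for $\xi$ outside a set of measure
$O(|\epsilon|^{1/a})$ we obtain $U\in C^\infty(\T^\nu,H_0^1)$ with
\[
U=-A^{-1}\big(i\xi\partial U+\epsilon f(\Theta,x,U,\bar U;\xi)\big).
\]
If $U\in C^\infty(\T^\nu,H^q)$ with $q\ge1$, this identity gives $U\in C^\infty(\T^\nu,H^{q+2})$.
Hence $U\in C^\infty(\T^\nu\times[0,\pi])$, and $U(\xi\bar\omega t,x)$ solves \eqref{NLS}.\qed

\section{Proof of Proposition \ref{step}}

The constants $C$ below depend only on $\bar\omega,c,\kappa$, and $s$ is large compared with them.
By \eqref{A} there is $N\in[e^{4s},e^{4cs}]$ with $\Psi(N)\le\exp(N^{1/4})$. Set
\[
s_+=N^{1/4},\qquad L=N^{3\nu+7}.
\]
Then $s_+\ge e^s$ and $Nr\ge s_+^3$. From the choice of $a$ and from \eqref{trunc},
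\begin{equation}\label{param}
\eta\le L^{-5},\qquad\Psi(N)\le r_+^{-1},\qquad
\|(I-\cT_N)R\|_{r_+}\le e^{-s_+^3/5}\|R\|_r .
\end{equation}
Let $\Lambda_+$ be the set of $\lambda\in\Lambda$ such that
\begin{equation}\label{mel}
|\la n,\bar\omega\ra-\Omega_{jk}(\lambda)|\ge N^{-\nu-3}|\Delta_{jk}|
\qquad\text{for all $|n|\le N$ and all integers $j\ne k$}.
\end{equation}
All norms are now taken over $\Lambda_+$. Its measure is estimated in Section \ref{meas}.

\subsection{Homological equations}
Write $\cD=\partial-i\Omega$. For an operator function $Z$, let $\Pi Z$ be the off-diagonal part of
$\cT_NZ$.

\begin{Lemma}\label{hom}
There is a linear map $\cK$, acting on vector functions $R$ and on operator functions $Z$, such that
\[
\cD(\cK R)=\cT_NR,\qquad[\cD,\cK Z]=\Pi Z .
\]
The maps $\cK$, $\Pi$ and $\cT_N$ have norm at most $L$ for $\|\cdot\|_r$, and they preserve real
functions and $\g$-valued functions. The functions $\cK R$ and $\cK Z$ are trigonometric
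polynomials whose coefficients are, respectively, vectors of $E_1$ and operators bounded on $E_1$.
\end{Lemma}

\begin{proof}
For $|n|\le N$ and $j\ne k$ let $x_{jk}(n)=-i/(\la n,\bar\omega\ra-\Omega_{jk})$. Define $\cK$ by
multiplying $\hat R_j(n)$ by $x_{j0}(n)$, multiplying $\hat Z_{jk}(n)$ by $x_{jk}(n)$, and setting all
other coefficients to zero. The two equations then hold. By \eqref{mel}, regularity and
\eqref{Delta}, both $x_{jk}(n)$ and its difference quotients in $\lambda$ are bounded by
$CN^{2\nu+6}/(|j|+|k|)$.

Suppose that $|y_{jk}|\le1/|k|$ and that $(M_{jk})$ is the matrix of a bounded operator $M$ in the
orthonormal coordinate basis of $E$. Each column has length at most $|M|$, so
\[
\sum_{j,k}|y_{jk}M_{jk}|^2\le\sum_{k\ne0}k^{-2}|M|^2\le4|M|^2 .
\]
The Hilbert--Schmidt norm dominates the operator norm. Hence $\cK$ has norm at most $CN^{2\nu+6}$
on each Fourier mode; for vectors this is immediate. Summing over $|n|\le N$ gives
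$CN^{3\nu+6}\le L$. The bounds for $\Pi$ and $\cT_N$ follow from \eqref{trunc}.

The number $x_{jk}(n)$ is unchanged under $(j,k)\mapsto(-k,-j)$ and is conjugated under
$(n,j,k)\mapsto(-n,-j,-k)$. So $\cK$ preserves $\g$ and reality, as do $\Pi$ and $\cT_N$. Finally,
the two equations show that $\Omega\,\cK R$ and $[\Omega,\cK Z]$ have bounded coefficients. Since
$\Omega$ is closed with domain $E_1$, the last assertion follows.
\end{proof}

\subsection{Two fixed points}
By \eqref{cauchy}, the map $h\mapsto\cK P(h)$ on the real functions with $\|h\|_r\le\frac12$ has size
and Lipschitz constant at most $CL\eta\le\frac12$. Its fixed point is real and satisfies
\begin{equation}\label{h}
\cD h=\cT_NP(h),\qquad\|h\|_r\le CL\eta\le\eta^{1/2}.
\end{equation}
Put $Q=DP(h)$. This function is real and $\g$-valued, and $\|Q\|_r\le C\eta$.

\begin{Lemma}\label{lin}
There are real $\g$-valued functions $Y$ and $W$, with $Y$ in the range of $\cK$, such that
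\[
e^{-Y}(\cD-Q)e^Y=\cD-W,\qquad\Pi W=0,\qquad\|Y\|_r\le CL^2\eta,\qquad\|W\|_r\le CL\eta .
\]
\end{Lemma}

\begin{proof}
Consider the real $\g$-valued functions $Z$ with $\Pi Z=Z$ and $\|Z\|_r\le L^{-3}$. Put $Y=\cK Z$,
so that $\|Y\|_r\le L^{-2}$. On $C^1(\T^\nu,E_1)$ we have
$\frac d{dt}\,e^{-tY}\cD e^{tY}=e^{-tY}Ze^{tY}$. Therefore $e^{-Y}(\cD-Q)e^Y=\cD-W(Z)$, where
\[
W(Z)=e^{-Y}Qe^Y-\int_0^1e^{-tY}Ze^{tY}\,dt
\]
is real and $\g$-valued. The equation $\Pi W(Z)=0$ says that $Z$ is a fixed point of
\[
Z\longmapsto\Pi\Big(e^{-Y}Qe^Y+\int_0^1\big(Z-e^{-tY}Ze^{tY}\big)\,dt\Big).
\]
As functions of $Z$, the two terms in the bracket have Lipschitz constants at most $CL\eta$ and
$CL^{-2}$. So the map has Lipschitz constant at most $C(L^2\eta+L^{-1})\le\frac12$. Its value at $0$
is $\Pi Q$, of norm at most $CL\eta\le\frac12L^{-3}$. Hence it has a fixed point, with
$\|Z\|_r\le CL\eta$. The bounds on $Y$ and $W$ follow.
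\end{proof}

\subsection{The construction of $T$ and $P_+$}
Since $\Pi W=0$, the function $\cT_NW=:iB$ is diagonal, and it has the form \eqref{diag} on
$\T^\nu$. Define
\[
\Omega_+=\Omega+\hat B(0),\qquad
\cB=\sum_{0<|n|\le N}\frac{\hat B(n)}{i\la n,\bar\omega\ra}\,e^{i\la n,\Theta\ra},\qquad
G=e^{i\cB}.
\]
Then $\|\Omega_+-\Omega\|\le\|W\|_r\le\eta^{1/2}$. Diagonal operators commute and
$\partial\cB=B-\hat B(0)$, so
\begin{equation}\label{gauge}
G^{-1}(\cD-iB)G=\cD_+:=\partial-i\Omega_+ .
\end{equation}
By \eqref{param},
\[
\sum_n|n|\,e^{|n|r}\|\hat\cB(n)\|\le CN^{\nu+1}\Psi(N)\|W\|_r\le r_+^{-1}.
\]
It follows that $\|\cB\|_{r_+}\le r_+^{-1}$, and that
$|\cB(\Theta)-\cB(\mathrm{Re}\,\Theta)|\le1$ on $D_{r_+}$. The entries of $\cB(\mathrm{Re}\,\Theta)$
are real numbers, so the entries of $\cB$ have imaginary part at most $1$ in modulus on $D_{r_+}$.
Thus $\|G^{\pm1}\|_{r_+}\le e(1+r_+^{-1})$. Now set
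\[
S=e^YG,\qquad\delta=e^{-2s_+^2},\qquad T=\delta S,\qquad W_+=G^{-1}\big((I-\cT_N)W\big)G .
\]
We have $\|S^{\pm1}\|_{r_+}\le Ce^{s_+}$, and hence $\|T\|_{r_+}\le\frac14$. By Lemma \ref{hom},
$z\mapsto h+Tz$ preserves test functions. Lemma \ref{lin} and \eqref{gauge} give
$(\cD-Q)T=T(\cD_+-W_+)$. Together with \eqref{h}, this yields \eqref{conj} with
\[
P_+(z)=T^{-1}(I-\cT_N)P(h)+W_+z+T^{-1}\big(P(h+Tz)-P(h)-QTz\big).
\]
This vector field is real. Since $S=e^Ye^{i\cB}$ with $Y,i\cB\in\g$, its derivative
\[
DP_+(z)=W_++S^{-1}\big(DP(h+Tz)-Q\big)S
\]
lies in $\g$. So $P_+$ is Hamiltonian. We bound its first two terms by \eqref{param}. By Taylor's
formula and \eqref{cauchy}, the third is at most $C\|T^{-1}\|_{r_+}\|T\|_{r_+}^2$. Altogether,
\[
\|P_+\|_{r_+}\le Ce^{3s_+}\big(\delta^{-1}e^{-s_+^3/5}+\delta\big)\le e^{-s_+^2}.
\]

\subsection{Measure estimate}\label{meas}
Fix $n,j,k$. By regularity, the set of $\lambda\in\Lambda$ at which \eqref{mel} fails has diameter
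at most $4\kappa N^{-\nu-3}$. Since $|\Omega_{jk}|\ge|\Delta_{jk}|/(2\kappa)$, this set is empty
unless $|\Delta_{jk}|\le CN$. By \eqref{Delta} this leaves at most $CN^{\nu+2}$ triples $(n,j,k)$.
Hence $\meas(\Lambda\setminus\Lambda_+)\le C/N\le e^{-s}$. This proves Proposition \ref{step}, and
with it Theorems \ref{kam} and \ref{main}.\qed

\begin{Remark}\label{NF}
The normal form of \cite[Theorem 2]{XYZ}, written for vector fields, is obtained by undoing the
phases at the end. Put $S^{(m)}=S_0\cdots S_{m-1}$, $G^{(m)}=G_0\cdots G_{m-1}$ and
$V_m=S^{(m)}(G^{(m)})^{-1}$. The two products and their inverses have norm at most $e^{2s_m}$ on
$D_{r_m}$, and
\[
V_{m+1}-V_m=S^{(m)}(e^{Y_m}-I)(G^{(m)})^{-1},\qquad\|Y_m\|_{r_m},\ \|B_m\|_{r_m}\le\eta_m^{1/2}.
\]
A similar formula holds for the inverses. So $V_m^{\pm1}\to V^{\pm1}$ in $C^\infty$, where $V$ is
real and symplectic, and $B_*=\sum B_m$ is smooth. Differentiate \eqref{iter} at $z=0$, use
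\eqref{gauge}, and let $m\to\infty$. For the solution $z$ of Theorem \ref{kam} this gives
\[
\big(\partial-i\Omega-DP(z)\big)V=V\big(\partial-i\Omega-iB_*\big).
\]
Thus the solution is linearly stable. If $\bar\omega\in WL$, write
$\Theta=(\theta,\varphi)\in\T^2\times\T^d$ and let $[B_*]_\varphi$ be the mean in $\varphi$. By
\eqref{WL}, the equation $\partial\cB_*=B_*-[B_*]_\varphi$ has a smooth solution. Replacing $V$ by
$Ve^{i\cB_*}$ makes the diagonal depend on $\theta$ only.
\end{Remark}

\appendix
\section{Appendix: The Hamiltonian structure is necessary}

This appendix is not used in the proofs above. Let $d\ge2$ and choose $\alpha$ with
$\ln q_{m+1}\sim2q_m^2$. By the Borel--Cantelli lemma, $\bar\omega\in WL$ for almost every
$\bar\omega_2$; fix such a vector. Choose the signs in $k_m=\pm(q_m,-p_m)$ so that
$\delta_m=\la k_m,\bar\omega_1\ra\in(0,1/q_{m+1})$. Take $v=0$ and the analytic function
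\[
f=-b(\theta)u-\sin x\sum_{l\in\Z^d}e^{-|l|}e^{i\la l,\varphi\ra},\qquad
b(\theta)=\sum_{m\ge1}e^{-q_m}e^{-i\la k_m,\theta\ra}.
\]
It is not Hamiltonian, because $b$ is not real valued.

\begin{Proposition}
For these data, \eqref{NLS} has no solution $U(\xi\bar\omega t,x)$ with smooth $U$, for any
$\xi\in\cO$ and any $\epsilon>0$.
\end{Proposition}

\begin{proof}
Suppose that $U$ exists, and let $y_l(\theta)$ be its coefficient along $e^{i\la l,\varphi\ra}\sin x$.
The functions $y_l$ are uniformly bounded, and
\begin{equation}\label{yl}
i\xi\partial y_l+(\zeta_l-\epsilon b)y_l=\epsilon e^{-|l|},\qquad
\zeta_l=1-\xi\la l,\bar\omega_2\ra .
\end{equation}
This equation has at most one $C^1$ solution. Indeed, a nonzero solution of the homogeneous
equation vanishes nowhere, by minimality of the flow on $\T^2$. It then has the form
$e^{i\la k,\theta\ra+\psi(\theta)}$ with $\psi\in C^1(\T^2)$, and
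$\hat\psi(-k_m)=\lambda\epsilon e^{-q_m}/\delta_m\to\infty$, which is impossible. Put
\[
\Phi(t,\theta)=\sum_{m\geq1}e^{-q_m}e^{-i\la k_m,\theta\ra}\,\frac{1-e^{-\delta_mt}}{\delta_m}.
\]
Then $\Phi=o(t)$ and $\partial_\theta\Phi=O(t)$ as $t\to+\infty$, and $i\partial\Phi=b-\partial_t\Phi$.
For $\zeta_l>0$, differentiation under the integral sign shows that the solution of \eqref{yl} is
\[
y_l(\theta)=\lambda\epsilon e^{-|l|}\int_0^\infty
e^{\lambda(\epsilon\Phi(t,\theta)-\zeta_lt)}\,dt .
\]
Let $m$ be large and $\rho=\epsilon e^{-q_m}/4$. By the pigeonhole principle and \eqref{WL}, there is
$l'$ with $|l'|\le C/\rho$ and $\rho^\tau/C\le\xi\la l',\bar\omega_2\ra\le\rho$. A multiple $l$ of
$l'$ satisfies $0<\zeta_l\le\rho$ and $|l|\le C\rho^{-\tau-1}$. For $0\le t\le q_{m+1}$ we have
$\epsilon\Phi(t,0)\ge2\rho t$. Therefore
\[
y_l(0)\ge\lambda\epsilon\exp\big(\lambda\rho(q_{m+1}-1)-C\rho^{-\tau-1}\big).
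\]
The right side tends to infinity with $m$, a contradiction.
\end{proof}

\end{document}
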